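\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\ep}{\varepsilon}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{When is a multidimensional Bohr radius equal to $1/3$?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Bohr radius of the domain
$\{|z_1|^p+\dots+|z_n|^p<1\}$ is exactly $1/3$ in every dimension if
$0<p\le 2/3$, and is smaller than $1/3$ in every dimension $n\ge2$ if
$p>1$. Among bounded convex Reinhardt domains, only hypercones can
have radius $1/3$. The range $2/3<p\le1$ is not settled. There we
raise the dimension-free lower bound from $0.2388$ to $1/4$, and for
$p=1$ we prove Bohr's inequality with the constant $1/3$ for all
functions with nearly extremal linear part.
\end{abstract}

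\section{Preliminaries}

Throughout, $D\subset\C^n$ is a bounded complete Reinhardt domain.
Its Bohr radius $K(D)$ is the largest $r$ such that every series
$f=\sum_\alpha c_\alpha z^\alpha$ with $|f|\le1$ in $D$ satisfies
\begin{equation}\label{bohr}
 \sum_\alpha |c_\alpha z^\alpha|\le1
\end{equation}
for $z\in rD$. The radius of a disk is $1/3$ by Bohr's
theorem~\cite{B}. Functions of one coordinate show that
$K(D)\le1/3$ for every $D$. Boas and Khavinson~\cite{BK} began the
study of $K(D)$ with the polydisk. Much of the later work concerns
the balls
$$B_p^n=\{z:\ |z_1|^p+\dots+|z_n|^p<1\},\qquad 0<p\le\infty,$$
where $B_\infty^n$ is the polydisk. We call $B_1^n$, and its images
under rescaling of the coordinates, hypercones.

\begin{teo}[Aizenberg \cite{A}]
For every $n$,
$$0.2388\ldots=\frac1{3e^{1/3}}\le K(B_1^n)\le\frac13 .$$
\end{teo}

\begin{teo}[Defant et al.\ \cite{DF,DFOOS}]
For fixed $1\le p\le\infty$ and $n\ge2$, the radius $K(B_p^n)$ lies
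between two positive multiples of $(\log n/n)^{1-1/\min(p,2)}$.
\end{teo}

Further estimates are in \cite{Bo} and, for $p\le1$, in
\cite{AGK,AV}. These results leave a basic question open: for which
domains does Bohr's constant itself survive, that is, when is
$K(D)=1/3$? For $p>1$, Theorem~2 excludes only large dimensions. For
the bidisk, a negative answer was obtained recently in \cite{BPWW},
where the radius is shown to be less than $0.3177$. I know of no
earlier determination of $K(B_p^n)$ in all dimensions for any $p$.
(I have not been able to consult the full text of \cite{AGK}.)

\section{Main Results}

Call $D$ \emph{$p$-concave} if
$D=\{z: h(|z_1|^p,\dots,|z_n|^p)<1\}$, where $h$ is continuous,
concave and homogeneous of degree one on $[0,\infty)^n$, and positive
away from the origin. The ball $B_q^n$ is $p$-concave when $q\le p$.

\begin{teo}\label{exact}
Every $\frac23$-concave domain has Bohr radius $1/3$. In particular,
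$K(B_p^n)=1/3$ for all $n$ and all $0<p\le2/3$.
\end{teo}

The next theorem is a necessary condition. Put
$\rho_i=\sup_D|z_i|$.

\begin{teo}\label{nec}
If $K(D)=1/3$, then $D$ is contained in the hypercone
$\{z:\sum_i|z_i|/\rho_i<1\}$.
\end{teo}

A convex $D$ always contains this hypercone, which gives the
following.

\paragraph{Corollary.}
{\it If $D$ is convex and is not a hypercone, then $K(D)<1/3$. In
particular, $K(B_p^n)<1/3$ for all $n\ge2$ and all $1<p\le\infty$.}

\medskip
These results answer the question for all convex domains except
hypercones, and for all balls $B_p^n$ except those with
$2/3<p\le1$. For the remaining cases I can prove only two partial
results. The first improves Theorem~1.

\begin{teo}\label{quarter}
Every $1$-concave domain has Bohr radius greater than $1/4$. In
particular, $K(B_p^n)>1/4$ for all $n$ and all $0<p\le1$.
\end{teo}

Let $e_1,\dots,e_n$ be the coordinate vectors. If $|f|\le1$ in
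$B_1^n$, then $|c_{e_i}|\le2(1-|c_0|)$. The functions
$(a-\sum z_i)/(1-a\sum z_i)$, which show that $1/3$ cannot be
exceeded, approach equality here as $a\to1$. The counterexamples
behind Theorem~\ref{nec} are perturbations of functions of this
kind. The second result shows that on a hypercone no perturbation
with nearly the same linear part gives a counterexample, whatever
its degree and whatever the dimension.

\begin{teo}\label{local}
There is an absolute constant $\ep_0>0$ with the following property.
If $|f|\le1$ in $B_1^n$ and
$$|c_{e_i}|\ge2(1-\ep_0)(1-|c_0|),\qquad i=1,\dots,n,$$
then \eqref{bohr} holds in $\frac13B_1^n$.
\end{teo}

\section{Proofs}

We begin with two standard reductions. The first passes to functions
with positive real part, as in \cite{AAD}. Let ${\cal P}(D)$ be the
class of holomorphic functions
$$F=1+2\sum_{\alpha\ne0}b_\alpha z^\alpha=1+2\sum_{k\ge1}P_k,
\qquad \re F>0\ \mbox{ in }D,$$
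where $P_k$ is homogeneous of degree $k$.

If $|f|\le1$ and $f$ is not constant, write $c_0=\omega|c_0|$ with
$|\omega|=1$. Then $F=(1-\bar\omega f)/(1-|c_0|)$ belongs to
${\cal P}(D)$, and $|c_\alpha|=2(1-|c_0|)|b_\alpha|$ for
$\alpha\neq0$. So \eqref{bohr} is equivalent to
\begin{equation}\label{half}
 \sum_{\alpha\ne0}|b_\alpha z^\alpha|\le\frac12 .
\end{equation}
Conversely, suppose that some $F\in{\cal P}(D)$ violates
\eqref{half} at a point. For $\tau>0$, the function
$(1-\tau F)/(1+\tau F)$ is bounded by $1$ and has coefficients
$c_0=1-2\tau+O(\tau^2)$ and $c_\alpha=-4\tau b_\alpha+O(\tau^2)$.
A suitable finite partial sum shows that it violates \eqref{bohr} at
the same point when $\tau$ is small.

Integrating $\re F$ against a character over a torus in $D$ gives
$|b_\alpha y^\alpha|\le1$ for all $y\in\overline D$. As with the
Cauchy inequalities in \cite{AM,A}, we choose $y$ separately for
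each $\alpha$. Let
$\Delta=\{t\in[0,1]^n:\sum t_i=1\}$. For $D=B_p^n$ and $|\alpha|=k$,
the choice $y_i=(\alpha_i/k)^{1/p}$ yields
\begin{equation}\label{cauchy}
 |b_\alpha|\,x^\alpha\le w_\alpha(t)^{1/p},\qquad
 w_\alpha(t)=\frac{k^kt^\alpha}{\alpha^\alpha},\qquad
 x_i=t_i^{1/p},\quad t\in\Delta,
\end{equation}
where $\alpha^\alpha=\prod\alpha_i^{\alpha_i}$ and $0^0=1$.

The second reduction is a comparison with inscribed domains, of the
kind used in \cite{BK,DGM}.

\begin{lem}\label{concave}
If $D\subset\C^n$ is $p$-concave, then $K(D)\ge K(B_p^n)$.
\end{lem}

\paragraph{Proof.}
It suffices to check \eqref{bohr} at $rz$, where $r=K(B_p^n)$ and
$z\in D$ has no zero coordinate. Concavity and homogeneity give a
linear form $\sum\lambda_iy_i\ge h(y)$ with equality at
$y_i=|z_i|^p$. Here $\lambda_i\ge h(e_i)>0$. The domain
$\{\zeta:\sum\lambda_i|\zeta_i|^p<1\}$ contains $z$, lies in $D$,
and has Bohr radius $r$. \hfill$\square$

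\medskip
Theorem~\ref{exact} is proved by induction on the dimension, and the
next lemma supplies the inductive step. For $0<\eta\le1/2$, $i\ge0$
and $j\ge1$, put
$$u_{ij}=\frac{(i+j)^{i+j}}{i^ij^j}\,\eta^i(1-\eta)^j,\qquad
C_j=\sum_{i\ge0}3^{-i}u_{ij}^{3/2},\qquad
A=\frac{\eta^{3/2}}{3-\eta^{3/2}} .$$

\begin{lem}\label{step}
For every $j\ge2$,
\begin{equation}\label{two}
 2A+C_j\le1,\qquad 3A+C_1+\tfrac12C_j\le\tfrac32 .
\end{equation}
\end{lem}

\paragraph{Proof.}
The maximum of $\theta^i(1-\theta)^j$ on $[0,1]$ is
$i^ij^j/(i+j)^{i+j}$. Hence
\begin{equation}\label{theta}
 u_{ij}\le\Bigl(\frac\eta\theta\Bigr)^i
 \Bigl(\frac{1-\eta}{1-\theta}\Bigr)^j,\qquad 0<\theta<1 .
\end{equation}
In particular $u_{ij}\le1$. Writing $v=u_{0j}=(1-\eta)^j$, we get
\begin{equation}\label{crude}
 C_j\le v^{3/2}+\tfrac12 .
\end{equation}

\emph{Case 1: $\eta\le0.27$.} We prove that $C_j\le1-2A$ for all
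$j\ge1$, which implies both inequalities. In this range
$2A\le0.37\eta<0.1$, so \eqref{crude} suffices if $v\le1/2$.

Suppose that $v>1/2$, and put $y=1-v$, so that $\eta\le y<1/2$.
Choose $\theta$ with $(1-\theta)^j=1/2$. Then $\eta<\theta$, and the
concavity of $s\mapsto1-(1-s)^j$ gives $\eta/\theta\le2y$. By
\eqref{theta}, $u_{ij}\le2v(2y)^i$. Summing over $i\ge1$, we obtain
$$C_j\le\Psi(y):=(1-y)^{3/2}
 \left(1+\frac{8y^{3/2}}{3-(2y)^{3/2}}\right).$$
For $y\le0.27$, convexity gives $(1-y)^{3/2}\le1-1.39y$. Moreover,
$$\frac8{3-(2y)^{3/2}}<3.075,\qquad
 (y(1-y))^{3/2}\le\frac{3\sqrt3}{16}\,y<0.325\,y .$$
Thus $\Psi(y)\le1-0.39y$ on $[0,0.27]$. On $[0.27,0.5]$ we have
$$\frac{\Psi'(y)}{\Psi(y)}=-\frac{3}{2(1-y)}
 +\frac{36\sqrt y}{9+(24-12\sqrt2)y^{3/2}-(16\sqrt2-8)y^3}.$$
The last denominator is concave in $y^{3/2}$ and exceeds $9.6$ at
both endpoints, while $36\sqrt y(1-y)<13.9$. So $\Psi$ decreases on
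this interval. Altogether,
$$C_j\le1-0.39\min(y,0.27)\le1-0.39\eta\le1-2A .$$

\emph{Case 2: $0.27\le\eta\le1/2$.} By \eqref{crude},
$2A+C_j\le2A+(1-\eta)^3+\frac12$ for $j\ge2$. The right side is
convex in $\eta$ and is less than $0.99$ at both endpoints. This
proves the first inequality.

For the second, keep the terms $i=0,1$ of $C_1$, and estimate the
others by \eqref{theta} with $\theta=2/3$. Their sum is at most
$$\frac{3^{3/2}\cdot\frac38}{1-\frac13(\frac34)^{3/2}}\,
 \eta^3(1-\eta)^{3/2}<\tfrac52\,\eta^3(1-\eta)^{3/2}.$$
If $\eta\ge1/3$ and $j\ge2$, then \eqref{theta} with $\theta=1/3$
gives $u_{1j}^{3/2}\le u_{1j}\le\frac{27}4\eta(1-\eta)^2$. Therefore
$C_j\le c(\eta)$ for $j\ge2$, where
$$c(\eta)=\begin{cases}
 (1-\eta)^3+\frac12,&\eta\le1/3,\\[2pt]
 (1-\eta)^3+\frac94\eta(1-\eta)^2+\frac16,&\eta\ge1/3 .
\end{cases}$$
It remains to show that
$$H(\eta):=3A+(1-\eta)^{3/2}
 \left(1+\tfrac83\eta^{3/2}+\tfrac52\eta^3\right)
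 +\tfrac12c(\eta)\le\tfrac32 .$$
The functions $A$ and $(1-\eta)^{3/2}$ are convex. On each side of
$1/3$, the second derivatives of $(\eta(1-\eta))^{3/2}$,
$\eta^3(1-\eta)^{3/2}$ and $c(\eta)$ are at least $-1.5$, $-0.54$ and
$-0.5$, respectively. So $H''\ge-6$ there. Direct evaluation gives
the following upper bounds:
$$\begin{array}{c|cccc}
 \eta&0.27&1/3&5/12&1/2\\ \hline
 H(\eta)&1.480&1.478&1.484&1.485
\end{array}$$
Consecutive nodes are at most $1/12$ apart. Hence
$H\le1.485+6/(8\cdot12^2)<3/2$ on the whole interval.
\hfill$\square$

\paragraph{Proof of Theorem \ref{exact}.}
By Lemma~\ref{concave}, \eqref{half} and \eqref{cauchy}, it is enough
to prove that
\begin{equation}\label{S}
 S(t):=\sum_{\alpha\ne0}3^{-|\alpha|}w_\alpha(t)^{3/2}\le\frac12,
 \qquad t\in\Delta .
\end{equation}
For $n=1$ this is an equality. Let $n\ge2$. Zero coordinates can be
discarded, so after a permutation we may assume that
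$0<t_1=\eta\le1/2$. Put $t'=(t_2,\dots,t_n)/(1-\eta)$, and write
$\alpha=(i,\beta)$. If $\beta=0$, then $w_\alpha(t)=\eta^i$. If
$|\beta|=j\ge1$, then $w_\alpha(t)=u_{ij}\,w_\beta(t')$. Consequently
$$S(t)=A+\sum_{j\ge1}C_j\tau_j,\qquad
 \tau_j=3^{-j}\sum_{|\beta|=j}w_\beta(t')^{3/2}.$$
The induction hypothesis says that $\sum\tau_j\le1/2$, and clearly
$\tau_1\le1/3$. With $C_*=\sup_{j\ge2}C_j$, it follows that
$$S(t)\le A+C_1\tau_1+C_*\left(\tfrac12-\tau_1\right).$$
The right side is affine in $\tau_1$. By \eqref{two}, it is at most
$1/2$ both at $\tau_1=0$ and at $\tau_1=1/3$. This proves \eqref{S}.
\hfill$\square$

\paragraph{Proof of Theorem \ref{nec}.}
Rescale the coordinates so that all $\rho_i=1$, and suppose that
$D\not\subset B_1^n$. Since $D$ is open, there is $\delta>0$ with
$\sup_D\|z\|_1^2>1+\delta$. Let
$$q(z)=\|z\|_1^2+\delta\|z\|_2^2,$$
and let $x$ be a maximum point of $q$ on $\overline D$ with
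nonnegative coordinates. As $q(x)>1+\delta$, at least two
coordinates of $x$ are positive, say $x_1$ and $x_2$. Define
$$\ell(z)=\frac1{q(x)}\sum_i(\|x\|_1+\delta x_i)z_i,\qquad
 m(z)=x_2z_1-x_1z_2 .$$
Then $\ell(x)=1$ and $m(x)=0$. Using
$\|z\|_1^2\ge2\|x\|_1\re\sum z_i-\|x\|_1^2$, we find for
$z\in\overline D$ that
$$0\ge q(z)-q(x)\ge2q(x)\bigl(\re\ell(z)-1\bigr)
 +\delta\|z-x\|_2^2 .$$
Also $|m(z)|^2\le2\|z-x\|_2^2$. With $\kappa=\delta/(4q(x))$, this
gives $\re\ell+\kappa|m|^2\le1$. Replacing $z$ by $e^{i\theta}z$, we
conclude that $|\ell|+\kappa|m|^2\le1$ on $\overline D$.

The polynomial $\phi=\ell+i\kappa m^2$ therefore maps $D$ into the
unit disk, and $F=(1+\phi)/(1-\phi)$ belongs to ${\cal P}(D)$. Since
$\phi(x/3)=1/3$, we have
$$\sum_{\alpha\ne0}b_\alpha(x/3)^\alpha
 =\frac{\phi(x/3)}{1-\phi(x/3)}=\frac12 .$$
But the coefficient $b_{2e_1}=\ell(e_1)^2+i\kappa x_2^2$ is not real,
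and $x_1>0$. So the sum of the moduli of the terms is strictly
greater than $1/2$. By continuity, \eqref{half} also fails at $rx$
for some $r<1/3$. Thus $K(D)<1/3$. \hfill$\square$

\medskip
In the last two proofs $F\in{\cal P}(B_1^n)$ and $x\in\Delta$. We
write $M_k=\sum_{|\alpha|=k}|b_\alpha|x^\alpha$, and we rotate the
coordinates so that $P_1=\sum a_iz_i$ with $0\le a_i\le1$.
Restricting $F$ to the complex line through $t\in\Delta$ and applying
the Herglotz representation, we obtain a probability measure $\mu_t$
on the circle with
\begin{equation}\label{herg}
 P_k(t)=\int e^{ik\theta}\,d\mu_t(\theta),\qquad k\ge1 .
\end{equation}

\paragraph{Proof of Theorem \ref{quarter}.}
By Lemma~\ref{concave}, it suffices to treat $B_1^n$. Put
$a=M_1=\sum a_ix_i$ and $Q=P_2-P_1^2=\sum_{i,j}q_{ij}z_iz_j$, with
$q_{ij}=q_{ji}$. By \eqref{herg},
$$|Q(t)|=\left|\int(e^{i\theta}-P_1(t))^2\,d\mu_t\right|
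 \le1-P_1(t)^2,\qquad t\in\Delta .$$
The identity
$q_{ij}=2Q\bigl(\frac{e_i+e_j}2\bigr)-\frac12Q(e_i)-\frac12Q(e_j)$
then gives
$$|q_{ij}|\le3\left(1-\Bigl(\frac{a_i+a_j}2\Bigr)^2\right).$$
Average this with the weights $x_ix_j$. By Jensen's inequality,
$M_2\le a^2+3(1-a^2)$, and hence
$$\frac{M_1}4+\frac{M_2}{16}\le\frac a4+\frac{3-2a^2}{16}
 \le\frac5{16}.$$
Since $\alpha^\alpha\ge\alpha!$, inequality \eqref{cauchy} gives
$M_k\le k^k/k!$, as in \cite{A,Bo}. The ratio of consecutive terms of
$\sum k^k/(k!\,4^k)$ is less than $e/4$, so
$$\sum_{k\ge3}\frac{M_k}{4^k}
 \le\sum_{k=3}^5\frac{k^k}{k!\,4^k}
 +\frac{6^6}{6!\,4^6\,(1-e/4)}<0.1868 .$$
Thus $\sum4^{-k}M_k<0.4993$. As $\sum r^kk^k/k!$ converges for
$r<1/e$, we get $\sum r^kM_k\le1/2$ for some absolute $r>1/4$.
\hfill$\square$

\medskip
For Theorem~\ref{local} we must recover coefficients from values at
points with nonnegative coordinates. Assume that all $x_i>0$, and
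for $|\alpha|=k$ put $\pi_\alpha=\binom k\alpha x^\alpha$. These
weights sum to $1$. Let $N=(N_1,\dots,N_n)$ have independent Poisson
coordinates with means $kx_i/4$. Put $|N|=\sum N_i$ and
$\Gamma_k=k!\,(k/4)^k$.

\begin{lem}\label{poisson}
If $R=\sum_{|\alpha|=k}\binom k\alpha r_\alpha z^\alpha$ and $k\ge1$,
then
$$\sum_{|\alpha|=k}\pi_\alpha|r_\alpha|^2
 \le\frac{\E|R(N)|^2}{\Gamma_k}.$$
Moreover, $\E|N|^{2k}\le(5/2)^{2k}\Gamma_k$ and
$\E|N|^{2k+1}\le2k\,(5/2)^{2k}\Gamma_k$.
\end{lem}

\paragraph{Proof.}
The monic orthogonal polynomial of degree $j$ for the Poisson law
with mean $\lambda$ has squared norm $j!\,\lambda^j$. (These are the
Charlier polynomials; see \cite{S}.) Expand $R$ in products of such
polynomials. The coefficients of total degree $k$ are
$\binom k\alpha r_\alpha$. Therefore
$$\E|R(N)|^2\ge\sum_{|\alpha|=k}{\binom k\alpha}^2|r_\alpha|^2\,
 \alpha!\,(k/4)^kx^\alpha
 =\Gamma_k\sum_{|\alpha|=k}\pi_\alpha|r_\alpha|^2 .$$
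Next, $|N|$ is Poisson with mean $k/4$, and $e^{8/5}<5$. So
$\E e^{8|N|/5}\le e^k$. The inequality
$u^j\le(5j/(8e))^je^{8u/5}$ for $u\ge0$ now gives
$$\E|N|^{2k}\le(5k/4)^{2k}e^{-k},\qquad
 \E|N|^{2k+1}\le2k\,(5k/4)^{2k}e^{-k}.$$
Finally, $\Gamma_k\ge(k/2)^{2k}e^{-k}$. \hfill$\square$

\paragraph{Proof of Theorem \ref{local}.}
We may assume that $f$ is not constant. For the associated function
$F$ we have $a_i=1-\ep_i$, where after a permutation
$0\le\ep_1\le\dots\le\ep_n\le\ep_0$. We must show that
$\sum3^{-k}M_k\le1/2$, and it is enough to do so when all $x_i>0$.
Put
$$\ell(z)=\sum z_i,\qquad \ep(z)=\sum\ep_iz_i,\qquad
 R_k=\ell^k-P_k=\sum_{|\alpha|=k}\binom k\alpha r_\alpha z^\alpha .$$
For $t\in\Delta$, formula \eqref{herg} gives
$\int\sin\theta\,d\mu_t=0$ and $\int(1-\cos\theta)\,d\mu_t=\ep(t)$.
Integrate the identity
$$1-e^{ik\theta}+ik\sin\theta
 =(1-\cos\theta)\Bigl(k+2\sum_{j=1}^{k-1}(k-j)e^{ij\theta}\Bigr)$$
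against $\mu_t$. By homogeneity, we obtain
\begin{equation}\label{rigid}
 |R_k(y)|\le k^2\,\ep(y)\,\ell(y)^{k-1},\qquad y\in[0,\infty)^n .
\end{equation}

We derive two bounds for the $r_\alpha$. Given $|N|$, the vector $N$
is multinomial, so $\E(N_i|N|^j)=x_i\,\E|N|^{j+1}$. Since
$\ep(N)\le\ep_0|N|$, Lemma~\ref{poisson} and \eqref{rigid} yield
\begin{equation}\label{l2}
 \sum_{|\alpha|=k}\pi_\alpha|r_\alpha|^2
 \le k^4(5/2)^{2k}\,\ep_0\,\ep(x).
\end{equation}
For the second bound, let $R_k^{(i)}$ consist of the monomials of
$R_k$ whose last variable is $z_i$:
$$R_k^{(i)}(z)=R_k(z_1,\dots,z_i,0,\dots,0)
 -R_k(z_1,\dots,z_{i-1},0,\dots,0).$$
Then $R_k^{(i)}(N)=0$ if $N_i=0$. By \eqref{rigid} and the ordering
of the $\ep_i$, we always have $|R_k^{(i)}(N)|\le2k^2\ep_i|N|^k$.
Hence
$$\E|R_k^{(i)}(N)|^2\le4k^4\ep_i^2\,\E\bigl(N_i|N|^{2k}\bigr)
 \le8k^5\ep_i^2x_i\,(5/2)^{2k}\Gamma_k .$$
The indices $\alpha$ with $\alpha_i\ge1$ have total weight at most
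$kx_i$. Apply the Cauchy--Schwarz inequality and
Lemma~\ref{poisson} to each $R_k^{(i)}$, and sum over $i$. This gives
\begin{equation}\label{l1}
 \sum_{|\alpha|=k}\pi_\alpha|r_\alpha|\le3k^3(5/2)^k\,\ep(x).
\end{equation}

Now $M_k=\sum_{|\alpha|=k}\pi_\alpha|1-r_\alpha|$, and every complex
number $r$ satisfies
$$|1-r|\le1-\re r+\min\bigl(\tfrac12|r|^2,\,2|r|\bigr).$$
Furthermore, $\sum_{|\alpha|=k}\pi_\alpha\re r_\alpha=1-\re P_k(x)$
is nonnegative for every $k$, and equals $\ep(x)$ for $k=1$. Using
\eqref{l2} for $k\le L$ and \eqref{l1} for $k>L$, we find
$$\sum_{k\ge1}\frac{M_k}{3^k}\le\frac12-\ep(x)\left[\frac13
 -\frac{\ep_0}2\sum_{k\le L}k^4\Bigl(\frac{25}{12}\Bigr)^k
 -6\sum_{k>L}k^3\Bigl(\frac56\Bigr)^k\right].$$
Choose $L$ so that the last term in the bracket has modulus less
than $1/6$. Then choose $\ep_0$ so that the middle term does too.
Neither choice depends on $n$, $F$ or $x$, and the bracket is
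positive. \hfill$\square$

\section{Final Remarks}

\paragraph{Remark 1.}
By Lemma~\ref{concave}, $K(B_p^n)$ does not increase with $p$. So for
each $n\ge2$ there is a threshold $p_n$ such that $K(B_p^n)=1/3$ for
$p<p_n$ and $K(B_p^n)<1/3$ for $p>p_n$. Theorems~\ref{exact} and
\ref{nec} show that $2/3\le p_n\le1$. I expect that $p_n=1$, but I
have not proved this even for $n=2$.

\paragraph{Remark 2.}
The bound \eqref{cauchy} alone cannot close this gap. For $n=2$,
$t=(1/2,1/2)$ and $p=3/4$, the terms with $|\alpha|\le5$ in
$\sum3^{-|\alpha|}w_\alpha(t)^{1/p}$ already add up to more than
$1/2$. Further progress needs relations between different
coefficients, such as those in the last two proofs.

\paragraph{Remark 3.}
The proof of Theorem~\ref{local} works because the constant $5/2$ in
Lemma~\ref{poisson} is smaller than $3$. The general estimate
\eqref{l1} needs no smallness of the $\ep_i$. What is missing for
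the full problem on the hypercone is control of finitely many low
degrees when the linear part is not close to extremal.

\end{document}
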